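\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Apoly}{\mathbf{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{e}

\title{The $A$-polynomial of a regular oriented matroid by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $A$-polynomial of Awan and Bernardi extends the Tutte polynomial to regular oriented matroids. It rests on their theorem that the coflows modulo an odd integer $q$, counted by their numbers of positive and negative values, are enumerated by a polynomial in $q$. Their proof applies Ehrhart theory to a family of half-integral polytopes. We give a short self-contained proof, made of two observations:
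\begin{itemize}
\item multiplying a coflow by $2$ turns signs into parities;
\item a sum over coflows weighted by parities telescopes along any cocircuit.
\end{itemize}
The resulting recursion also gives the values at negative odd integers. In this way we recover, with no Ehrhart theory, the existence of the $A$-polynomial, its three relations to the Tutte polynomial, and its reciprocity laws, including the detection of acyclic and totally cyclic orientations.
\end{abstract}

\maketitle

\section{Introduction}

Up to a change of variables, the Tutte polynomial of a regular matroid counts its coflows modulo $q$ by the size of their support. This count ignores the orientation. Awan and Bernardi~\cite{AB} discovered a refinement which depends on the orientation and is still a polynomial. The purpose of this article is to give a simpler proof of their theorem.

Let $N$ be a regular oriented matroid on a ground set $A$. A \emph{$q$-coflow} is a map $f:A\to\ZZ/q\ZZ$ whose signed sum around each circuit is zero. For $q=2p+1$, call the residues $1,\ldots,p$ \emph{positive} and the residues $-1,\ldots,-p$ \emph{negative}. Let $f^>$, $f^<$ and $f^=$ be the subsets of $A$ on which $f$ is positive, negative and zero. The theorem states that there is a polynomial $\Apoly_N(q,y,z)$, the \emph{$A$-polynomial} of $N$, such that
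\begin{equation}\label{eq:def}
\Apoly_N(q,y,z)=\sum_{f\ q\text{-coflow}}y^{|f^>|}z^{|f^<|}
\end{equation}
whenever $q$ is an odd positive integer. We reprove the following results of~\cite{AB}, for all regular oriented matroids.
\begin{itemize}
\item The polynomial $\Apoly_N$ exists (Theorem~\ref{thm:existence}).
\item It gives back the Tutte polynomial in three ways (Theorem~\ref{thm:Tutte}).
\item Its value at $q=-1$ tells whether $N$ is acyclic and whether $N$ is totally cyclic, and it counts the reoriented minors having these properties (Corollaries~\ref{cor:detect} and~\ref{cor:GF}).
\end{itemize}

Here is the idea. A nonzero residue $s$ is positive exactly when the representative of $2s$ in $\{1,\ldots,q-1\}$ is even. After doubling, the weight in~\eqref{eq:def} is therefore a periodic function on each face of the cube $[0,q]^A$, and this function does not depend on $q$. Now let $d$ be the incidence vector of a cocircuit parallel to the face, and write the weight as $\psi(x+d)-\psi(x)$. Adding $d$ preserves coflows, so the sum telescopes. Since the entries of $d$ are $0$ or $\pm1$, all the surviving terms lie on smaller faces of the cube, and induction applies.

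\medskip
\noindent\textbf{Related work and comparison.}
The only earlier proof we know of is the one in~\cite[Sections 2, 5 and 6]{AB}. It expands~\eqref{eq:def} in terms of the positive coflows of reoriented minors, and distributes these among polytopes indexed by the possible circuit sums. The vertices of these polytopes are shown to be half-integral, using the facts that the fundamental circuits generate the circuit lattice and that they form a totally unimodular matrix. Ehrhart's theorem~\cite{Ehrhart} and Ehrhart--Macdonald reciprocity~\cite{Macdonald} then finish the proof. For negative $q$, a further bijection classifies the polytopes by means of cyclic flats~\cite[Section 7]{AB}. None of these ingredients is used below. Our existence proof needs only Cramer's rule and the fact that a polynomial has a discrete antiderivative.

Several of our tools have precedents. Breuer and Sanyal~\cite{BS} treat modular flows and tensions of graphs as lattice points of a cube, and obtain reciprocity laws by distinguishing the representatives $0$ and $q$ of the zero residue. We use the same bookkeeping. Sums of polynomial weights over the modular flows of a graph are studied, through Ehrhart theory, in~\cite[Appendix A]{JPPZ}. Discrete summation and induction on the dimension underlie the elementary approaches to Ehrhart theory of Beck~\cite{Beck} and of Sam and Woods~\cite{SW}. Those works handle general rational polytopes, whereas here the doubling map and the cocircuits keep the whole induction on the faces of one cube. Lastly, reading a negative argument as an Euler characteristic is an idea of Schanuel~\cite{Schanuel}, developed for order, chromatic and flow polynomials by Hasebe, Miyatani and Yoshinaga~\cite{HMY}.

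\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:background} fixes the notation and proves the consequence of regularity that we need. Section~\ref{sec:existence} contains the existence proof. Section~\ref{sec:Tutte} treats the relations to the Tutte polynomial, and Section~\ref{sec:reciprocity} the values at negative integers. Section~\ref{sec:conclusion} adds a remark on even moduli.

\section{Notation and background on regular oriented matroids}\label{sec:background}

\subsection{Oriented matroids}
We write $\ONE_P$ for the indicator of a condition $P$, and $\langle\cdot,\cdot\rangle$ for the usual inner product on $\RR^A$. Our terminology for oriented matroids is that of~\cite{OM}.

A real matrix $W$ with columns $(W_a)_{a\in A}$ represents an oriented matroid $N$ on $A$. Its \emph{circuits} $C=(C^+,C^-)$ are the sign patterns of the nonzero vectors of minimal support in $\ker W$. The \emph{incidence vector} $\ov C$ has entries $1$ on $C^+$, $-1$ on $C^-$, and $0$ elsewhere. The \emph{rank} $\rk(S)$ of $S\subseteq A$ is the rank of the corresponding columns. We call $N$ \emph{regular} if $W$ can be chosen \emph{totally unimodular}, meaning that all its minors are in $\{-1,0,1\}$.

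Throughout the article, $N$ is a regular oriented matroid of rank $r$, and $W$ is a totally unimodular matrix representing it. By discarding redundant rows, we assume that $W$ has $r$ rows. We denote by $V\subseteq\RR^A$ the row space of $W$.

\subsection{Coflows}
For a positive integer $q$, consider the group
\[
L_q=\{x\in\ZZ^A\mid \langle\ov C,x\rangle\equiv0 \!\!\pmod q\ \text{ for every circuit }C\}.
\]
It contains $q\ZZ^A$, and its image in $(\ZZ/q\ZZ)^A$ is the group $F_N(q)$ of $q$-coflows. The next lemma is classical: part (b) is the orthogonality of circuits and cocircuits in a regular matroid~\cite{Minty}. We include the proof.

\begin{lemma}\label{lem:dichotomy}
Let $S\subseteq A$.
\begin{itemize}
\item[(a)] If $\rk(S)=r$, then every $q$-coflow vanishing on $S$ is zero.
\item[(b)] If $\rk(S)<r$, then there is a nonzero vector $d\in V\cap\{-1,0,1\}^A$ which vanishes on $S$ and belongs to $L_q$ for every $q$.
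\end{itemize}
\end{lemma}

\begin{proof}
(a) Each $a\notin S$ lies in a circuit whose other elements are in $S$.

(b) Choose independent columns $w_1,\ldots,w_{r-1}$ of $W$ whose span contains the columns indexed by $S$, and set $d_a=\det(w_1,\ldots,w_{r-1},W_a)$. Then $d$ is a nonzero vector of $V\cap\{-1,0,1\}^A$ vanishing on $S$. The support of any circuit $C$ is contained in a set of $r+1$ columns of rank $r$. The linear relation between these columns is unique up to scaling, and by Cramer's rule its coefficients can be taken to be $r\times r$ minors of $W$, up to sign. These coefficients then form the vector $\pm\ov C$. Thus $W\ov C=0$, and so $\langle\ov C,d\rangle=0$.
\end{proof}

\section{Existence of the $A$-polynomial}\label{sec:existence}

This section is devoted to the main theorem.

\begin{thm}[{\cite[Theorem 3.2]{AB}}]\label{thm:existence}
For every regular oriented matroid $N$, there is a unique polynomial $\Apoly_N\in\QQ[q,y,z]$ which satisfies~\eqref{eq:def} at every odd positive integer $q$.
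\end{thm}

For the induction we need a class of weights that is closed under summation. Let $\cQ$ be the space of functions $\phi:\ZZ^A\to\QQ[y,z]$ which agree with a polynomial in $(x_a)_{a\in A}$ on each coset of $2\ZZ^A$. Any translate of a function in $\cQ$ is in $\cQ$.

\begin{lemma}\label{lem:antiderivative}
For every $\phi\in\cQ$ and every nonzero $d\in\ZZ^A$, there is $\psi\in\cQ$ such that $\phi(x)=\psi(x+d)-\psi(x)$.
\end{lemma}

\begin{proof}
Take rational linear coordinates $u_1,u_2,\ldots$ in which $2d=(1,0,\ldots,0)$. Since $\binom{u_1}{k}=\binom{u_1+1}{k+1}-\binom{u_1}{k+1}$, every polynomial has the form $\theta(x+2d)-\theta(x)$ for a polynomial $\theta$. Applying this on each coset of $2\ZZ^A$ gives $\theta\in\cQ$ with $\phi(x)=\theta(x+2d)-\theta(x)$. Take $\psi(x)=\theta(x)+\theta(x+d)$.
\end{proof}

A \emph{face} is a product $\Gamma=\prod_{a\in A}I_a$ in which each $I_a$ is $\{0\}$, $\{1\}$ or the open interval $(0,1)$. The faces partition the cube $[0,1]^A$. For a union of faces $B$ and a function $\phi\in\cQ$, let
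\[
\Sigma_q(B,\phi)=\sum_{x\in L_q\cap\, qB}\phi(x).
\]

\begin{prop}\label{prop:telescope}
For every face $\Gamma$ and every $\phi\in\cQ$, there is a polynomial whose value at each odd positive integer $q$ is $\Sigma_q(\Gamma,\phi)$.
\end{prop}

\begin{proof}
We use induction on the dimension of $\Gamma=\prod_a I_a$, for all $\phi$ at once. Let $S$ be the set of elements $a$ such that $I_a$ is a point.

Suppose first that $\rk(S)=r$; this covers dimension $0$. By Lemma~\ref{lem:dichotomy}(a), all the coordinates of a point of $L_q\cap q\Gamma$ are multiples of $q$. Hence
\begin{equation}\label{eq:base}
\Sigma_q(\Gamma,\phi)=
\begin{cases}
\phi(qv)&\text{if $\Gamma$ is a vertex }\{v\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For odd $q$ the point $qv$ stays in the coset $v+2\ZZ^A$, so this is a polynomial in $q$.

Suppose now that $\rk(S)<r$. Take $d$ from Lemma~\ref{lem:dichotomy}(b), and use Lemma~\ref{lem:antiderivative} to write $\phi=\psi'-\psi$, where $\psi'(x)=\psi(x+d)$. Note that $I_a=(0,1)$ whenever $d_a\ne0$. Define
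\[
\Gamma^d=\prod_{a\in A}I_a^d,\qquad\text{where}\quad
I_a^d=\begin{cases}(0,1]&\text{if }d_a=1,\\ [0,1)&\text{if }d_a=-1,\\ I_a&\text{if }d_a=0,\end{cases}
\]
and define $\Gamma^{-d}$ in the same way from $-d$. Adding $1$ maps $\{0,\ldots,q-1\}$ onto $\{1,\ldots,q\}$, and $d\in L_q$. So $x\mapsto x+d$ is a bijection from $L_q\cap q\Gamma^{-d}$ to $L_q\cap q\Gamma^d$, which gives
\begin{equation}\label{eq:shift}
\Sigma_q(\Gamma^{-d},\psi')=\Sigma_q(\Gamma^d,\psi).
\end{equation}
Separating the contribution of $\Gamma$ on both sides, we obtain
\begin{equation}\label{eq:recursion}
\Sigma_q(\Gamma,\phi)=\Sigma_q(\Gamma^d\setminus\Gamma,\psi)-\Sigma_q(\Gamma^{-d}\setminus\Gamma,\psi').
\end{equation}
The sets $\Gamma^{\pm d}\setminus\Gamma$ are disjoint unions of faces of smaller dimension, and $d,\psi,\psi'$ do not depend on $q$. By induction, the right-hand side is a polynomial in $q$.
\end{proof}

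\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $q=2p+1$. To $f\in F_N(q)$ associate the vector $x\in\{0,\ldots,q-1\}^A$ congruent to $2f$. Since $2$ is invertible modulo $q$, this is a bijection from $F_N(q)$ to $L_q\cap[0,q)^A$. For $1\le k\le p$, the value $f(a)=k$ gives the even number $x_a=2k$, and the value $f(a)=-k$ gives the odd number $x_a=q-2k$. For $S\subseteq A$, set
\[
\Gamma_S=\{0\}^S\times(0,1)^{A\setminus S},\qquad
\phi_S(x)=y^{\#\{a\notin S\,\mid\, x_a\text{ even}\}}\,z^{\#\{a\notin S\,\mid\, x_a\text{ odd}\}}.
\]
Sorting the coflows by their zero set $S$ gives
\begin{equation}\label{eq:faces}
\sum_{f\in F_N(q)}y^{|f^>|}z^{|f^<|}=\sum_{S\subseteq A}\Sigma_q(\Gamma_S,\phi_S).
\end{equation}
Each $\phi_S$ is constant on the cosets of $2\ZZ^A$, so Proposition~\ref{prop:telescope} shows that this is a polynomial. It is unique because there are infinitely many odd positive integers.
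\end{proof}

\begin{example}\label{ex:triangle}
Let $N$ be the directed triangle, so that $L_q$ is defined by $x_1+x_2+x_3\equiv0\pmod q$, and let $q=2p+1$. The coefficient of $y^3$ in $\Apoly_N$ is $\Sigma_q(\Gamma,\phi)$, where $\Gamma=(0,1)^3$ and $\phi$ is the indicator of $2\ZZ^3$. We can take
\[
d=(1,-1,0),\qquad \psi(x)=\lceil x_1/2\rceil\,\ONE_{x_1+x_2\text{ and }x_3\text{ are even}}.
\]
The first sum on the right of~\eqref{eq:recursion} receives $p+1$ from each of the points $(q,2j-1,q-2j+1)$ with $1\le j\le p$. The second receives $j$ from $(2j-1,q,q-2j+1)$. No other point contributes, so the coefficient is $p(p+1)-p(p+1)/2=(q^2-1)/8$.
\end{example}

\section{Recovering the Tutte polynomial from the $A$-polynomial}\label{sec:Tutte}

The results of this section are direct counts, and our arguments are essentially those of~\cite[Section 4]{AB}. We give them to show that they too need nothing beyond Lemma~\ref{lem:dichotomy}.

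Let $\un N$ be the matroid underlying $N$. Its Tutte polynomial is
\[
T_{\un N}(x,y)=\sum_{S\subseteq A}(x-1)^{r-\rk(S)}(y-1)^{|S|-\rk(S)},
\]
and an invertible change of variables turns it into the \emph{Potts polynomial}
\[
P_{\un N}(q,y)=y^{|A|}\Big(\frac1y-1\Big)^{r}\,T_{\un N}\Big(1+\frac{qy}{1-y},\frac1y\Big)
=\sum_{S\subseteq A}y^{|A\setminus S|}(1-y)^{|S|}q^{r-\rk(S)}.
\]
The \emph{reorientation} ${}_{-T}N$ is represented by $W$ with the columns in $T$ negated. We write $\overleftrightarrow{N}$ for the regular oriented matroid represented by $(W\mid -W)$, in which each $a\in A$ has an opposite copy $a'$.

\begin{thm}[{\cite[Theorem 4.3]{AB}}]\label{thm:Tutte}
Every regular oriented matroid $N$ satisfies
\begin{gather*}
\Apoly_N(q,y,y)=P_{\un N}(q,y),\qquad
\Apoly_{\overleftrightarrow{N}}(q,y,z)=P_{\un N}(q,yz),\\
\frac1{2^{|A|}}\sum_{T\subseteq A}\Apoly_{{}_{-T}N}(q,y,z)=P_{\un N}\Big(q,\frac{y+z}2\Big).
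\end{gather*}
\end{thm}

\begin{lemma}\label{lem:count}
Exactly $q^{r-\rk(S)}$ coflows in $F_N(q)$ vanish on a given set $S\subseteq A$.
\end{lemma}

\begin{proof}
If $\rk(S)=r$, this is Lemma~\ref{lem:dichotomy}(a). Otherwise take $d$ from Lemma~\ref{lem:dichotomy}(b), and choose $a$ with $d_a=\pm1$. As $d\in V$ vanishes on $S$, we have $\rk(S\cup\{a\})=\rk(S)+1$. A coflow vanishing on $S$ can be written uniquely as $g+td$, where $t\in\ZZ/q\ZZ$ and $g$ is a coflow vanishing on $S\cup\{a\}$. The claim follows by induction on $r-\rk(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tutte}]
We may assume that $q$ is an odd positive integer. For the first identity, expand
\[
\Apoly_N(q,y,y)=\sum_{f\in F_N(q)}\ \prod_{a\in A}\big(y+(1-y)\ONE_{f(a)=0}\big)
\]
and apply Lemma~\ref{lem:count}.

A coflow of $\overleftrightarrow{N}$ satisfies $f(a')=-f(a)$. Restriction to $A$ is therefore an injection $F_{\overleftrightarrow{N}}(q)\to F_N(q)$, and it is a bijection because both sets have $q^r$ elements. The pair $\{a,a'\}$ has weight $yz$ if $f(a)\neq0$, and weight $1$ otherwise. Thus $\Apoly_{\overleftrightarrow{N}}(q,y,z)=\Apoly_N(q,yz,yz)$.

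The coflows of ${}_{-T}N$ are obtained from those of $N$ by negating the values on $T$. For a fixed $f\in F_N(q)$, averaging over $T$ gives the factor $(y+z)/2$ for each $a$ with $f(a)\neq0$. So the average in the last identity equals $\Apoly_N(q,\frac{y+z}2,\frac{y+z}2)$.
\end{proof}

\section{Reciprocity for the $A$-polynomial}\label{sec:reciprocity}

In this section we run the recursion~\eqref{eq:recursion} at negative odd integers. This yields one formula for $\Apoly_N(-q,y,z)$, from which we read off the reciprocity theorems of~\cite{AB}.

Partition the space $V$ according to the signs of the coordinates, and call the parts \emph{cells}. For a cell $\sigma$, let $\sigma^+$ and $\sigma^-$ be the sets of coordinates which are positive and negative on $\sigma$.

\begin{thm}\label{thm:reciprocity}
For every regular oriented matroid $N$ and every odd positive integer $q$,
\[
\Apoly_N(-q,y,z)=\sum_{f\in F_N(q)}\ \sum_{\sigma\text{ cell}}(-1)^{\dim\sigma}\,
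y^{|f^>|+|f^=\cap\,\sigma^+|}\,z^{|f^<|+|f^=\cap\,\sigma^-|}.
\]
In particular,
\begin{equation}\label{eq:minusone}
\Apoly_N(-1,y,z)=\sum_{\sigma\text{ cell}}(-1)^{\dim\sigma}\,y^{|\sigma^+|}z^{|\sigma^-|}.
\end{equation}
\end{thm}

The \emph{Euler characteristic} of a union of cells $K$ is $\eu(K)=\sum_{\sigma\subseteq K}(-1)^{\dim\sigma}$. We begin with two of its standard properties.

\begin{lemma}\label{lem:euler}
Let $K$ be a union of cells.
\begin{itemize}
\item[(a)] If $K$ is nonempty, convex and relatively open, then $\eu(K)=(-1)^{\dim K}$.
\item[(b)] Let $d\in V$, and suppose that $K$ is defined by conditions on the signs of the coordinates outside the support of $d$. If $P,Q$ are disjoint subsets of the support of $d$, then
\[
\eu\{\xi\in K\mid d_a\xi_a\le0\text{ for }a\in P,\ \ d_a\xi_a>0\text{ for }a\in Q\}=\ONE_{P=\emptyset}\,\eu(K).
\]
\end{itemize}
\end{lemma}

\begin{proof}
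(a) Cut $K$ into cells by the coordinate hyperplanes, one at a time. At each step, a relatively open convex piece either stays whole, or splits into two such pieces of the same dimension and one of dimension one less. The sum of $(-1)^{\dim}$ over the pieces never changes.

(b) By additivity, we may assume that $K$ is nonempty and is defined by prescribing every sign outside the support of $d$. Then $K$ is convex, relatively open, and stable under adding real multiples of $d$. If $P=\emptyset$, the set in question is convex and open in $K$. It is nonempty, since it contains $\xi+\lambda d$ for $\xi\in K$ and large $\lambda$. By (a), its Euler characteristic is $\eu(K)$, whatever $Q$ is. For general $P$, inclusion--exclusion now gives $\sum_{R\subseteq P}(-1)^{|R|}\eu(K)=\ONE_{P=\emptyset}\eu(K)$.
\end{proof}

Let $q$ be an odd positive integer. For a union of faces $B$ and a point $x\in\ZZ^A$, let
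\[
K(B,x)=\{\xi\in V\mid x+\eps\xi\in qB\text{ for all small enough }\eps>0\}.
\]
This set is empty unless $x\in[0,q]^A$. For small $\eps$, the dilated face containing $x+\eps\xi$ (if there is one) depends only on $x$ and on the signs of $\xi$. Hence $K(B,x)$ is a union of cells, and it is the disjoint union of the sets $K(\Gamma,x)$ over the faces $\Gamma\subseteq B$. For $\phi\in\cQ$ we define
\[
\Sigma_{-q}(B,\phi)=\sum_{x\in L_q}\eu\big(K(B,x)\big)\,\phi(-x).
\]

\begin{prop}\label{prop:negative}
The polynomial of Proposition~\ref{prop:telescope} takes the value $\Sigma_{-q}(\Gamma,\phi)$ at $-q$.
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:telescope}. That induction used only~\eqref{eq:base},~\eqref{eq:shift} and the additivity of $\Sigma_q$ in each argument. Moreover, $\phi(qv)$ is given by a single polynomial for odd $q$ of either sign. Since $\Sigma_{-q}$ is also additive in each argument, it is enough to check~\eqref{eq:base} and~\eqref{eq:shift} with $-q$ in place of $q$.

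Suppose that $\rk(S)=r$, and let $x\in L_q$ and $\xi\in K(\Gamma,x)$. On $S$ we have $\xi_a=0$ and $x_a\in\{0,q\}$. As the columns indexed by $S$ span $\RR^r$, we get $\xi=0$, so $x\in q\Gamma$. By Lemma~\ref{lem:dichotomy}(a), this forces $\Gamma$ to be a vertex $\{v\}$, and $x=qv$. In that case $K(\Gamma,x)=\{0\}$, and the sum is $\phi(-qv)$. This proves~\eqref{eq:base} at $-q$.

Suppose that $\rk(S)<r$, and let $D$ be the support of $d$. Replacing $x$ by $x+d$ in the sum $\Sigma_{-q}(\Gamma^{-d},\psi')$ shows that~\eqref{eq:shift} at $-q$ follows from
\begin{equation}\label{eq:local}
\eu\big(K(\Gamma^{-d},x+d)\big)=\eu\big(K(\Gamma^d,x)\big)\qquad\text{for all }x\in\ZZ^A.
\end{equation}
Let $K_x$ be the set of $\xi\in V$ such that $x_a+\eps\xi_a\in qI_a$ for all $a\notin D$ and all small $\eps>0$. The set $K(\Gamma^d,x)$ is cut out of $K_x$ by the conditions $x_a+\eps\xi_a\in qI_a^d$ for $a\in D$. Such a condition is impossible if $x_a\notin[0,q]$, and automatic if $0<x_a<q$. It reads $d_a\xi_a\le0$ if $x_a$ is the included endpoint of the half-open interval $qI_a^d$, and $d_a\xi_a>0$ if $x_a$ is the excluded endpoint. Lemma~\ref{lem:euler}(b) therefore gives
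\[
\eu\big(K(\Gamma^d,x)\big)=\eu(K_x)\prod_{a\in D}\ONE_{x_a\in\, qI_a^{-d}}.
\]
The same argument applied to $-d$ and $x+d$ gives
\[
\eu\big(K(\Gamma^{-d},x+d)\big)=\eu(K_{x+d})\prod_{a\in D}\ONE_{x_a+d_a\in\, qI_a^{d}}.
\]
We have $K_{x+d}=K_x$, and the two products agree because $x$ is integral. This proves~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Note that $\phi_S(-x)=\phi_S(x)$. By~\eqref{eq:faces} and Proposition~\ref{prop:negative}, $\Apoly_N(-q,y,z)$ is thus the sum of $(-1)^{\dim\sigma}\phi_S(x)$ over the triples $(S,x,\sigma)$ such that $x\in L_q$ and $\sigma$ is a cell in $K(\Gamma_S,x)$. Given a coflow $f$ and a cell $\sigma$, exactly one triple $(S,x,\sigma)$ has $x\equiv2f\pmod q$. Indeed, the condition $x+\eps\xi\in[0,q)^A$ for $\xi\in\sigma$ means that
\[
0<x_a<q\ \text{ for }a\notin f^=,\qquad x_a=q\ \text{ for }a\in f^=\cap\sigma^-,\qquad x_a=0\ \text{ for }a\in f^=\setminus\sigma^-,
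\]
and then $S=f^=\setminus(\sigma^+\cup\sigma^-)$. Since $0$ is even and $q$ is odd, $\phi_S(x)$ is the monomial in the statement. For $q=1$ the only coflow is zero, which gives~\eqref{eq:minusone}.
\end{proof}

It remains to translate this formula into the language of orientations. Recall that $N$ is \emph{acyclic} if it has no positive circuit, and \emph{totally cyclic} if each element lies in a positive circuit. By the theorems of the alternative of Gordan and Stiemke~\cite[Chapter 7]{Schrijver}, $N$ is acyclic if and only if some vector of $V$ has all its coordinates positive, and $N$ is totally cyclic if and only if $0$ is the only nonnegative vector of $V$. For $R\subseteq A$, the row space of the deletion $N_{\setminus R}$ is the projection of $V$ to $\RR^{A\setminus R}$. That of the contraction $N_{/R}$ is the projection of $\{\xi\in V\mid \xi=0\text{ on }R\}$. Both minors are regular. We write $N|U$ for $N_{\setminus(A\setminus U)}$.

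For every $U\subseteq A$ we have
\begin{align}
\eu\{\xi\in V\mid\xi>0\text{ on }U\}&=(-1)^r\,\ONE_{N|U\text{ acyclic}},\label{eq:open}\\
\eu\{\xi\in V\mid\xi\ge0\text{ on }U\}&=(-1)^{r-\rk(U)}\,\ONE_{N|U\text{ totally cyclic}}.\label{eq:closed}
\end{align}
Equation~\eqref{eq:open} follows from Lemma~\ref{lem:euler}(a). So does~\eqref{eq:closed} when $N|U$ is totally cyclic, because the set is then a subspace of dimension $r-\rk(U)$. Otherwise, some $d\in V$ is nonpositive on $U$ with $P=\{a\in U\mid d_a<0\}$ nonempty. Lemma~\ref{lem:euler}(b), with $K=\{\xi\in V\mid\xi\ge0\text{ on }U\setminus P\}$ and $Q=\emptyset$, then gives $0$.

Following~\cite{AB}, define the \emph{strict} and \emph{weak characteristic polynomials}: $\chi_N^>(q)$ is the coefficient of $y^{|A|}$ in $\Apoly_N(q,y,0)$, and $\chi_N^\ge(q)=\Apoly_N(q,1,0)$. For odd $q>0$, they count the coflows with $f^>=A$ and with $f^<=\emptyset$ respectively.

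\begin{cor}[{\cite[Theorems 7.1 and 7.2]{AB}}]\label{cor:detect}
Every regular oriented matroid $N$ satisfies
\[
\chi_N^>(-1)=(-1)^r\,\ONE_{N\text{ acyclic}},\qquad \chi_N^\ge(-1)=\ONE_{N\text{ totally cyclic}},
\]
and
\[
\chi_N^\ge(-q)=\sum_{T}(-1)^{r-\rk(T)}\chi^>_{N_{/T}}(q),
\]
where $T$ ranges over the flats of $N$ such that $N|T$ is totally cyclic.
\end{cor}

\begin{proof}
By~\eqref{eq:minusone}, the first two identities are~\eqref{eq:open} and~\eqref{eq:closed} with $U=A$. For the third, let $q$ be odd and positive. Theorem~\ref{thm:reciprocity} at $(y,z)=(1,0)$ and~\eqref{eq:closed} give
\[
\chi_N^\ge(-q)=\sum_{f\in F_N(q),\ f^<=\emptyset}(-1)^{r-\rk(f^=)}\,\ONE_{N|f^=\text{ totally cyclic}}.
\]
Group the terms by $T=f^=$. This set is a flat, since no circuit can have exactly one element outside it. Every circuit of $N_{/T}$ is the restriction of a circuit of $N$, so restriction maps the coflows vanishing on $T$ injectively into $F_{N_{/T}}(q)$. It is a bijection by Lemma~\ref{lem:count}. Hence exactly $\chi^>_{N_{/T}}(q)$ coflows have $f^==T$ and $f^<=\emptyset$.
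\end{proof}

For instance, the directed triangle is not acyclic, and the polynomial $(q^2-1)/8$ of Example~\ref{ex:triangle} does vanish at $q=-1$.

\begin{cor}[{\cite[Theorem 7.4]{AB}}]\label{cor:GF}
Let $u=1+y+z$. With all sums taken over the decompositions of $A$ into three disjoint, possibly empty, sets $R,S,T$,
\begin{align*}
\sum_{{}_{-T}N_{\setminus R}\text{ acyclic}}y^{|S|}z^{|T|}&=(-1)^r\Apoly_N(-1,1+y,1+z),\\
\sum_{{}_{-T}N_{\setminus R}\text{ totally cyclic}}(-1)^{\rk(N_{\setminus R})}y^{|S|}z^{|T|}&=(-1)^r u^{|A|}\Apoly_N\Big(-1,\frac{1+y}u,\frac{1+z}u\Big),\\
\sum_{{}_{-T}N_{/R}\text{ acyclic}}(-1)^{\rk(N_{/R})}y^{|S|}z^{|T|}&=\Apoly_N(-1,y,z),\\
\sum_{{}_{-T}N_{/R}\text{ totally cyclic}}y^{|S|}z^{|T|}&=u^{|A|}\Apoly_N\Big(-1,\frac yu,\frac zu\Big).
\end{align*}
\end{cor}

\begin{proof}
Choose a vector $\xi^\sigma$ in each cell $\sigma$. By~\eqref{eq:minusone}, the four right-hand sides, without the factors $(-1)^r$, are equal to $\sum_\sigma(-1)^{\dim\sigma}\prod_{a}\omega(\xi_a^\sigma)$, where $\omega(t)$ is respectively
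\begin{gather*}
1+y\ONE_{t>0}+z\ONE_{t<0},\qquad 1+y\ONE_{t\ge0}+z\ONE_{t\le0},\\
\ONE_{t=0}+y\ONE_{t>0}+z\ONE_{t<0},\qquad \ONE_{t=0}+y\ONE_{t\ge0}+z\ONE_{t\le0}.
\end{gather*}
Expand the product, taking the first term of $\omega$ on $R$, the second on $S$ and the third on $T$. The triple $(R,S,T)$ contributes $y^{|S|}z^{|T|}$ times the Euler characteristic of the subset of $V$ defined by the chosen sign conditions. In the first two cases, this is given by~\eqref{eq:open} and~\eqref{eq:closed} applied to ${}_{-T}N$ and $U=S\cup T$. In the last two, it is given by the same formulas applied to ${}_{-T}N_{/R}$ and $U=S\cup T$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The doubling map requires $q$ to be odd, but the telescoping does not. Let $q=2p$, let $\Gamma$ be a product of sets chosen among $\{0\}$, $(0,1)$, $\{1\}$, $(1,2)$, $\{2\}$, and let $\phi$ be an ordinary polynomial. Then the sum of $\phi$ over $L_{2p}\cap p\Gamma$ is a polynomial in the positive integer $p$, by the induction of Proposition~\ref{prop:telescope}. The case $\rk(S)<r$ is the same as before, with $\psi$ an ordinary polynomial. If $\rk(S)=r$, then Lemma~\ref{lem:dichotomy}(a) applied modulo $p$ shows that the sum is empty unless $\Gamma$ is a point $\{v\}$, in which case it equals $\ONE_{v\in L_2}\,\phi(pv)$.

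Taking $\phi=1$ shows that the number of $2p$-coflows is polynomial in $p$ when one prescribes, for each element, whether its value is $0$, in $\{1,\ldots,p-1\}$, equal to $p$, or in $\{p+1,\ldots,2p-1\}$. This gives the existence of the even counterpart of the $A$-polynomial mentioned in~\cite[Section 10.3]{AB}.

\end{document}
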